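# The factorial moment expansion for interference from one finite telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Ganti, Baccelli and Andrews, which expands the Palm mean of a function of interference with an exact remainder. The proof takes the expectation of one finite telescoping sum under one probability measure. It needs no iterated Palm calculus, and it includes fading, which the original proof omits. With fading, the continuity hypothesis needs a correction. We give the necessary and sufficient condition, and a counterexample to the literal statement.

## 1. The statement

Let $\Phi$ be a simple stationary point process on $\mathbb R^2$ with intensity $\lambda\in(0,\infty)$. As in [GBA], its factorial moment measures are $\sigma$-finite and have densities. For $x=(x_1,\dots,x_i)$, let $\rho^{(i+1)}(x)$ be the product density at $(o,x_1,\dots,x_i)$, and let $\mathbb P^{(i+1)}_{o,x}$ be the reduced Palm law at these points. The reduced Palm law at the origin is $\mathbb P^{!o}$.

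All points carry i.i.d. marks $h_z\ge0$ (the fading), independent of the positions. We write $\mathsf E_h$ for the average over all marks with the positions fixed, and $\mathsf E_{h_x}$ for the average over $h_{x_1},\dots,h_{x_i}$ only.

Fix $y\in\mathbb R^2$ and measurable functions $\ell:\mathbb R^2\to[0,\infty)$ and $F:[0,\infty]\to[0,\infty]$. Put
$$a_z=h_z\ell(z-y),\qquad I(\phi)=\sum_{z\in\phi}a_z,\qquad I_t(\phi)=\sum_{z\in\phi,\ |z|<t}a_z .$$
Let $\Delta_aF(s)=F(s+a)-F(s)$. These operators commute. The *expansion kernels* are
$$F^{(i)}_x(\phi)=\Delta_{a_{x_1}}\cdots\Delta_{a_{x_i}}F\big(I_{|x_i|}(\phi)\big)\quad\text{if }|x_1|>\dots>|x_i|,$$
and $0$ otherwise. Define
$$\mu_i(dx,d\phi)=\lambda^{-1}\,\mathbb P^{(i+1)}_{o,x}(d\phi)\,\rho^{(i+1)}(x)\,dx,$$
where integration over $\phi$ includes its marks.

Fix $n\ge0$. The integrability hypothesis of [GBA, Theorem 1] is
$$\int\big|\mathsf E_{h_x}F^{(i)}_x(\phi)\big|\,d\mu_i<\infty,\qquad 1\le i\le n+1.\tag{H}$$
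This presupposes that the kernels and their inner averages are defined and finite almost everywhere. The conclusion is
$$\mathbb E^{!o}F(I)=F(0)+c_1+\dots+c_n+r_{n+1},\tag{FME}$$
where
$$c_i=\lambda^{-1}\int\mathsf E_{h_x}F^{(i)}_x(\emptyset)\,\rho^{(i+1)}(x)\,dx,\qquad r_i=\int\mathsf E_{h_x}F^{(i)}_x(\phi)\,d\mu_i .$$

The other hypothesis is continuity at infinity. It can be imposed before or after averaging the marks: $\mathbb P^{!o}$-almost surely, as $t\to\infty$,
$$F(I_t)\to F(I),\tag{C}$$
$$\mathsf E_hF(I_t)\to\mathsf E_hF(I).\tag{AC}$$
Without fading, which is the case proved in [GBA], the two coincide. The printed statement assumes (C), for every configuration.

**Theorem 1.** *Assume (H).*

1. *The integrals $c_1,\dots,c_n$ converge absolutely, the limit $L=\lim_{t\to\infty}\mathsf E_hF(I_t)$ exists almost surely, and*
$$\mathbb E^{!o}L=F(0)+c_1+\dots+c_n+r_{n+1}.$$
*In particular, (AC) implies (FME).*
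2. *Assume also (C). Then (FME) holds if and only if (AC) does. Moreover, (AC) is automatic in each of these cases:*
   - *there is no fading (the marks are constant);*
   - *$F$ is bounded or monotone;*
   - *(H) holds for $i=1$ with the modulus inside, that is, $\int\mathsf E_{h_x}|F_x^{(1)}(\phi)|\,d\mu_1<\infty$.*

Thus we obtain (FME) in every instance of the printed hypotheses in which it is true. This includes the outage and capacity functions of [GBA], which are monotone. Section 4 shows that (H) and (C) alone do not imply (FME).

## 2. Previous proofs and what is new

The expansion is due to Błaszczyszyn [B] on the line, building on the first-order formula of Baccelli and Brémaud [BB]. Błaszczyszyn, Merzbach and Schmidt [BMS] extended it to spatial marked processes. The proof of the Palm version in [GBA] follows [BMS] and invokes three results at each order:

- the Baccelli–Brémaud lemma [B, Lemma 3.3], applied under the Palm law of that order;
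- Hanisch's theorem [H] that Palm laws of Palm laws are higher-order Palm laws;
- a factorization of the factorial moment measures of Palm laws [B, Proposition 2.5].

The recent paper [BYY, Theorem 6.1] still refers to [BMS] for the proof. Klatt, Last, Lotz and Yogeshwaran [KLLY, Appendix A.5] give a self-contained derivation of a factorial moment expansion. They work under a different hypothesis, stated with factorial moment measures alone in place of Palm integrals such as (H). There is also a textbook treatment [BBK], whose text I have not been able to compare.

Telescoping along the ordered points is the idea behind [BB, B], and I do not claim it as new. The simplification is to carry out the whole recursion on a fixed configuration, before any expectation is taken. It then becomes the finite identity (2) below, and none of the three results above is needed. Palm laws enter only through their definitions, to write expected sums as integrals.

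The other contributions are the treatment of fading under exactly the hypothesis (H), the criterion (AC), and the counterexample.

## 3. Proof of Theorem 1

### The integrals are expected sums

For nonnegative or $\mu_i$-integrable $g$, the definitions give Campbell's formula
$$\int g\,d\mu_i=\mathbb E^{!o}\sum_{x_1,\dots,x_i\in\Phi}^{\ne}g\big(x,\Phi\setminus\{x_1,\dots,x_i\}\big).\tag{1}$$
Indeed, let $B$ be the unit square. By the definition of $\mathbb P^{!o}$, the right side is
$$\lambda^{-1}\,\mathbb E\sum^{\neq}_{u,u_1,\dots,u_i\in\Phi}\mathbf 1_B(u)\,g\big(u_1-u,\dots,u_i-u,\ (\Phi\setminus\{u,u_1,\dots,u_i\})-u\big).$$
By the definition of the $(i+1)$-fold reduced Palm law, with $x_k=u_k-u$, this equals $\int_Bdu\int g\,d\mu_i$. Here we use the usual translation-covariant version of the Palm laws, which is what gives $\mathbb P^{(i+1)}_{o,x}$ its meaning.

From now on we work under $\mathbb P^{!o}$. The configuration is infinite, since a stationary process is almost surely empty or infinite. By (1) with $g=\mathbf 1\{|x_1|=|x_2|\}$, its points have distinct norms. Number them $1,2,\dots$ by increasing norm, with marks $h_j$ and contributions $a_j$.

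Put $S_m=a_1+\dots+a_m$ and $\Delta_J=\prod_{j\in J}\Delta_{a_j}$. The kernel and the null kernel of a finite nonempty set $J$ of points are
$$R_J=\Delta_JF(S_{\min J-1}),\qquad C_J=\Delta_JF(0).$$

For a function $Y$ of finitely many marks, let $\overline Y$ be the result of integrating out the marks one at a time, *outermost first*. The functions for which each step converges absolutely almost everywhere form a vector space, and the bar is linear on it. It agrees with $\mathsf E_h$ on nonnegative or integrable functions. Without fading, all bars can be deleted.

In $\overline{R_J}$ the marks of $J$ are averaged first, exactly as in (H). So (1) and (H) give, for $1\le i\le n+1$,
$$\mathbb E^{!o}\sum_{|J|=i}\big|\overline{R_J}\big|<\infty,\qquad r_i=\mathbb E^{!o}\sum_{|J|=i}\overline{R_J}.$$

### Proof of part 1

Let $1\le |J|=i\le n$. For $j<\min J$ we have $R_{J\cup\{j\}}=\Delta_JF(S_j)-\Delta_JF(S_{j-1})$. Therefore
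$$\boxed{\,C_J=R_J-\sum_{j<\min J}R_{J\cup\{j\}}\,}\tag{2}$$
Every value of $F$ used here occurs in a kernel on the right, so it is almost surely finite.

Apply the bar to (2), sum over $|J|=i$, and take expectations. Each set of size $i+1$ occurs exactly once as $J\cup\{j\}$, with $j$ its least element. The right side converges absolutely, hence so does the left, and (1) gives
$$c_i=r_i-r_{i+1}.\tag{3}$$
Here $\overline{C_J}$ is an ordinary expectation, as the definition of $c_i$ requires. Indeed, for $K\subseteq J$, the variable $F(\sum_{j\in K}a_j)=F(0)+\sum_{\emptyset\ne A\subseteq K}C_A$ is nonnegative with finite bar. It is therefore integrable over the marks, and $C_J$ is an alternating sum of these variables.

Finally, $\mathsf E_hF(S_m)=F(0)+\sum_{j\le m}\overline{R_{\{j\}}}$, and this series converges absolutely almost surely. So $L$ exists, and by (3),
$$\mathbb E^{!o}L=F(0)+r_1=F(0)+c_1+\dots+c_n+r_{n+1}.\qquad\blacksquare$$

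### Proof of part 2

Under (C), Fatou's lemma gives $\mathsf E_hF(I)\le L$. By part 1, (FME) says that these two variables have the same finite mean. This happens exactly when they agree almost surely, which is (AC).

Without fading, (AC) is (C). For bounded or nondecreasing $F$, use bounded or monotone convergence. A nonincreasing $F$ is bounded by $F(0)$, which is finite because it occurs in $R_{\{1\}}$. In the last case, use dominated convergence with
$$F(S_m)\le F(0)+\sum_j|R_{\{j\}}|,$$
whose right side is integrable by (1). $\blacksquare$

## 4. Why the literal statement needs a correction

This section is not used in the proof. It shows that the qualification in part 2 cannot be removed.

**Proposition 2.** *There are a stationary isotropic $\Phi$ with bounded product densities, a bounded, integrable, radially nonincreasing $\ell$, marks of finite mean, and an $F$ that is finite on $[0,\infty)$, such that:*

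- *(H) holds for every $n$;*
- *$F(I_t(\phi))\to F(I(\phi))$ for every marked configuration $\phi$;*
- *(FME) fails for every $n$.*

The idea is to encode a classical example, a mean-one product martingale that tends to zero, in the decimal digits of the interference.

*Proof.* **The model.** Take a unit-rate Poisson process and delete every point that has another within distance $1$. The resulting Matérn process $\Phi$ is stationary and isotropic, with positive intensity and product densities at most $1$. By comparing areas, the ring $A_k=\{k-1\le|z|<k\}$ contains at most $(2k+1)^2<10^k$ points, also under $\mathbb P^{!o}$.

Let $y=o$, and let $\ell=10^{-4^k}$ on $A_k$. Let $h$ take the values $10^{2\cdot4^q}$, $q\ge1$, with probabilities $p_q>0$ chosen so that $\mathsf Eh<\infty$. By (1),
$$M:=\mathbb E^{!o}I\le\lambda^{-1}\,\mathsf Eh\int\ell<\infty.$$

A point of $A_k$ with the $q$-th mark value has *type* $(q,k)$. It contributes $10^{e(q,k)}$, where $e(q,k)=2\cdot4^q-4^k$. Call it *good* if $q=k$. For any finite $V\subset\Phi$, the sum $I(V)$ has the following structure.

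- The points with $q<k$ contribute in total less than $\sum_{k\ge2}10^{k-4^k/2}<1/2$.
- For $q\ge k$, the number of points of type $(q,k)$ occupies the decimal places $e(q,k),\dots,e(q,k)+k-1$ of the integer part.

These blocks of places are disjoint, so there are no carries between them. Indeed, the blocks with a given $q$ lie in $[4^q,2\cdot4^q)$, and $e(q,k-1)-e(q,k)=3\cdot4^{k-1}\ge k$.

**The function.** For each finite sum $d=\sum_kn_k10^{4^k}$ with integers $0\le n_k<10^k$, set
$$G(s)=\prod_kp_k^{-n_k}\qquad\text{for } s\in(d-\tfrac12,d]\cap[0,\infty).$$
Set $G=0$ elsewhere. Then $G$ is well defined and left-continuous, and $G(0)=1$.

Suppose $V$ has a point that is not good. Then either $I(V)$ has fractional part in $(0,\frac12)$, or it is an integer with a nonzero digit outside the blocks with $q=k$. In both cases $G(I(V))=0$. Consequently, for every finite $V\subset\Phi$,
$$G(I(V))=\prod_{z\in V}w_z,\qquad w_z=p_k^{-1}\mathbf 1\{z\text{ is good}\}\quad(z\in A_k).$$
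Given the positions, the $w_z$ are independent with mean $1$. The kernels of $G$ are
$$C_J=\prod_{j\in J}(w_j-1),\qquad R_J=C_J\prod_{j<\min J}w_j ,$$
and both average to zero over the marks of $J$.

Each of the infinitely many points is good with probability at most $\max_kp_k<1$. Hence almost surely $G(I_t)=0$ for all large $t$. Since $I<\infty$ almost surely, left-continuity gives $G(I)=0$.

**The failure.** Take $F(s)=s+G(s)$ and $F(\infty)=\infty$. This function is left-continuous on $(0,\infty]$, so $F(I_t)\to F(I)$ for every marked configuration. The summand $s$ has first kernel $a_z$, and its higher kernels vanish. So (H) holds for every $n$, with $c_1=r_1=M$ and $c_i=r_i=0$ for $i\ge2$. The right side of (FME) is $1+M$, while the left side is $M$. $\blacksquare$

## 5. The kernel bound and the outage series

Theorems 2 and 3 of [GBA] follow quickly in the same notation. Suppose $F$ is smooth and bounded, with bounded derivatives up to order $i$. The operators $\Delta_a$ commute with differentiation $\partial$, and
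$$\|\Delta_af\|_\infty\le2\|f\|_\infty,\qquad\|\Delta_af\|_\infty\le a\|\partial f\|_\infty .$$
Let $K\subseteq J$, with $|K|=k$ and $|J|=i$. Using the second bound on $K$ and the first on $J\setminus K$ gives
$$\|\Delta_JF\|_\infty\le2^{i-k}\|\partial^kF\|_\infty\prod_{j\in K}a_j .$$
This is [GBA, Theorem 2].

Choose $K=\{j\in J:a_j<1\}$, and put $\mathcal F_i^*=\max_{0\le k\le i}2^{i-k}\|\partial^kF\|_\infty$. Then $\|\Delta_JF\|_\infty\le\mathcal F^*_i\prod_{j\in J}\min(1,a_j)$. Independence of the marks and Jensen's inequality give
$$\int\mathsf E_{h_x}\big|F^{(i)}_x(\phi)\big|\,d\mu_i\ \le\ b_i:=\frac{\mathcal F_i^*}{\lambda\, i!}\int_{\mathbb R^{2i}}\prod_{k=1}^i\min\{1,\mathsf E[h]\,\ell(x_k-y)\}\,\rho^{(i+1)}(x)\,dx .$$
The factor $1/i!$ appears because the last integrand is symmetric, while the kernel is supported on one ordering.

For the success probability, take $F(s)=\mathbb P(W>\nu N_0+\nu s)$, assumed smooth as above. Here $W$ is the signal fading, $N_0$ is the noise power and $\nu>0$ is the normalized threshold. This $F$ is bounded and continuous on $[0,\infty]$. If $b_1,\dots,b_{n+1}$ are finite, Theorem 1 gives (FME) with $|r_{n+1}|\le b_{n+1}$. This is [GBA, Theorem 3].
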